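\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Uniform asymptotics of predissociation resonances]{Molecular predissociation resonances from the bottom of the well across an energy level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $2\times2$ system of one dimensional semiclassical Schr\"odinger operators which models molecular predissociation. For a transversal crossing of the potentials we prove a single formula for the widths of the resonances, uniform from the bottom of the well up to and beyond the crossing level. Below the crossing we also allow any number of crossings of any finite order inside the barrier. For one transversal crossing we compute the second term of the width, whose relative order is $h\log(1/h)$. Finally we show that, near a sign change of the leading amplitude, the width is exactly zero for a sequence of values of $h$.
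\end{abstract}
\maketitle

\section{Introduction}

This paper is about the imaginary parts (widths) of the resonances produced by the coupling of a bonding potential $V_1$ with an anti-bonding potential $V_2$. Our aim is an asymptotic formula which does not require the energy to stay away from the bottom of the well or from the level at which the potentials cross.

For a scalar Schr\"odinger operator, the width of a shape resonance is governed by $e^{-2S/h}$, where $S$ is the Agmon distance across the barrier \cite{HS}. In one dimension its order at regular energies is $he^{-2S/h}$ \cite{Se}. The Born--Oppenheimer approximation \cite{KMSW} leads instead to a matrix of Schr\"odinger operators, coupled at order $h$. Klein \cite{Kl} bounded the widths near the bottom of the well in terms of the Agmon distance for $\min\{V_1,V_2\}$. Grigis--Martinez \cite{GM} obtained, in any dimension and under generic geometric assumptions, a complete expansion with logarithmic terms for the lowest resonance. Martinez--Sordoni \cite{MS} proved lower bounds for highly excited resonances, under a condition on the resonant state.

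In one dimension three further ranges of energy have been treated separately. Ashida \cite{As}, whose theorem is our starting point, considers energies at a fixed distance from the bottom of the well and below one transversal crossing. He finds the term of order $h^2e^{-2S/h}$ of the width with remainder $\Oo(h^{5/2}e^{-2S/h})$, and the real part up to $\Oo(h^{3/2})$. Fujii\'e--Martinez--Watanabe treat energies within $\Oo(h^{2/3})$ of the crossing level \cite{FMW1,FMW2}, and energies at a fixed distance above it \cite{FMW3}. Tangential crossings at or above that level are studied by Assal--Fujii\'e--Higuchi \cite{AFH1,AFH2}, and vanishing interactions by Louatron \cite{Lo}. As far as we know, no asymptotics of the widths has been proved in the gaps between these ranges, or for degenerate crossings inside the barrier.

Here we fill these gaps. Theorem \ref{thmC} gives one formula, in terms of the Airy function, for all energies from the ground state to above the crossing. Formulas of this shape are used in molecular physics, where they are derived formally from the golden rule (Miller \cite{Mi}, Child \cite{Ch}). The correction factor needed for the low lying states goes back to Furry \cite{Fu}. Theorem \ref{thmB} removes from Ashida's theorem the assumptions that the crossing is unique and transversal. The width is then given by a product over the crossings. Theorem \ref{thmlog} gives the second term in Ashida's situation, and shows that our remainder is optimal there. Theorem \ref{thmemb} shows that sign changes of the leading amplitude produce true eigenvalues above the dissociation threshold.

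We construct solutions by successive approximation, as in \cite{FMW1}, and estimate them in weighted norms, as in \cite{As}. However, we do not match solutions at the crossing. We allow one point source in each component, in the manner of a Grushin problem, and work on the whole line. This gives an exact quantisation condition $F=\Lambda T^2$, in which $F$ and $T$ are real for real energies and $T$ is a convergent series of multiple integrals.

The paper is organised as follows. The results are stated in Sect.~\ref{s2}. Sect.~\ref{s3} concerns the scalar equations. In Sect.~\ref{s4} we define the fundamental solutions and estimate their iterates, and in Sect.~\ref{s5} we use them to solve the system. In Sect.~\ref{s6} we compute the coefficient $T$ which connects the well with the outgoing solution. Sect.~\ref{s7} contains the quantisation condition, from which the theorems are deduced in Sect.~\ref{s8}.

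\section{Assumptions and results}\label{s2}

The operator is that of \cite{FMW1,As},
\[
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\partial_x^2+V_j(x),\qquad W=r_0(x)+hr_1(x)\partial_x,
\]
with $W^*u=r_0u-h(r_1u)'$. Let $I$ be a compact interval.

\smallskip\noindent\textbf{Assumption (A1)} The functions $V_1,V_2,r_0,r_1$ are real and smooth on $\R$. They extend to bounded holomorphic functions on $\Omega=\{|\re x|>R_0,\ |\im x|<\delta_0|\re x|\}$ for some $R_0,\delta_0>0$.

\smallskip\noindent\textbf{Assumption (A2)} $V_j$ has limits $V_j^\pm$ as $\re x\to\pm\infty$ in $\Omega$, and $V_2^+<E<\min\{V_1^-,V_1^+,V_2^-\}$ for $E\in I$.

\smallskip\noindent\textbf{Assumption (A3)} For each $E\in I$, the function $V_2-E$ has exactly one real zero $c=c(E)$, which is simple. The function $V_1-E$ has either exactly two real zeros $a(E)<b(E)$, both simple, or exactly one, $a(E)=b(E)$, at which $V_1''>0$. Moreover $a(E)<c(E)$.

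\smallskip\noindent\textbf{Assumption (A4)} If $b<c$ on the whole of $I$, the zeros of $V_1-V_2$ in $[b,c]$ have finite order.

\smallskip
Thus $I$ may contain $\min V_1$. Assumption (A4) is automatic for analytic potentials. The assumptions persist when $I$ is slightly enlarged within $[\min V_1,\infty)$, and we use this without comment.

Let $\R_\theta=(-\infty,R]\cup(R+e^{i\theta}\R_+)$, with $\theta>0$ small and $R$ large. As usual, $E$ is a resonance if $Pu=Eu$ has a non-zero solution in $L^2(\R_\theta)\oplus L^2(\R_\theta)$. Real values of $E$ are not excluded. We fix $C_0>0$ and set
\[
\mathcal D_I=\{E\in\mathbb C;\ \re E\in I,\ |\im E|\le C_0h\}.
\]
For $E\in I$ let
\[
\cA(E)=\int_a^b\sqrt{E-V_1}\,dx,\qquad S(E)=\int_b^c\sqrt{\min\{V_1,V_2\}-E}\,dx,
\]
with $S(E)=0$ if $c\le b$. For integers $k\ge0$ let
\[
e_k=\cA^{-1}\bigl((k+\tfrac12)\pi h\bigr),\qquad
\gamma_k=\frac{\sqrt{2\pi}}{k!}\Bigl(\frac{k+1/2}{e}\Bigr)^{k+1/2}=1+\Oo\Bigl(\frac1{k+1}\Bigr).
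\]
Only those $k$ for which $e_k$ is near $I$ are considered, and all estimates are uniform in $k$. Since $b$ increases with $E$ and $c$ decreases, exactly one of the following two cases occurs.

\smallskip\noindent\textbf{Case C (the crossing level belongs to $I$).} We have $b=c$ for some energy in $I$. After translations this energy is $0$ and $b(0)=c(0)=0$. By (A3), $x=0$ is the only zero of $V_1-V_2$ between $b(E)$ and $c(E)$, and $v:=V_1'(0)-V_2'(0)>0$. Put
\[
\zeta(E)=\begin{cases}\bigl(\frac32S(E)\bigr)^{2/3},&E\le0,\\[2pt]
-\bigl(\frac32\int_c^0\sqrt{E-V_2}\,dx+\frac32\int_0^b\sqrt{E-V_1}\,dx\bigr)^{2/3},&E\ge0,\end{cases}
\]
and $\beta(E)=(-E/\zeta(E))^{1/4}$. Both functions are smooth at $E=0$, and $\beta(0)>0$ (see \eqref{zeta}). We set
\[
\mathcal T(E,h)=\frac{\pi}{\sqrt v}\Bigl(h^{1/3}r_0(0)\beta^{-1}\Ai(h^{-2/3}\zeta)-h^{2/3}r_1(0)\beta\Ai'(h^{-2/3}\zeta)\Bigr),
\]
\[
\varepsilon=|E|+h^{2/3},\qquad \sigma=h^{1/2}\varepsilon^{-1/4},\qquad \tau=h\varepsilon^{-1/2}\log(2+\varepsilon^{3/2}/h).
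\]
Then $\mathcal T=\Oo(\sigma e^{-S/h})$ and $\tau=\Oo(h^{2/3})$.

\begin{thm}\label{thmC}
Assume (A1)--(A3) and Case C. For small $h>0$ there are complex numbers $E_k(h)$ such that
\begin{equation}\label{res}
\mathrm{Res}(P)\cap\mathcal D_I=\{E_k(h)\}\cap\mathcal D_I .
\end{equation}
With $\sigma,\tau,S$ evaluated at $e_k$, they satisfy $\re E_k(h)=e_k+\Oo(h\tau)$ and
\[
\im E_k(h)=-\frac{\gamma_kh}{\cA'(e_k)}\Bigl(\mathcal T(e_k,h)+\Oo(\tau\sigma e^{-S/h})\Bigr)^2 .
\]
\end{thm}

\noindent\textbf{Case B (there is a barrier at all energies in $I$).} We have $b<c$ on $I$. The function $V_1-V_2$ is negative at $b$ and positive at $c$, so its zeros in $[b,c]$ do not depend on $E$. Let $m$ be the largest of their orders. Let $x_1<\dots<x_N$ be those of odd order, and $m_1,\dots,m_N$ their orders. The number $N$ is odd. With $v_l=|(V_1-V_2)^{(m_l)}(x_l)|$ and $\varkappa_l=\sqrt{V_1(x_l)-E}$ we set
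\[
t(E)=\prod_{l=1}^N\Gamma\Bigl(\frac{m_l+2}{m_l+1}\Bigr)\Bigl(\frac{2(m_l+1)!\,\varkappa_l}{v_l}\Bigr)^{\frac1{m_l+1}}\,\frac{r_0(x_l)-(-1)^lr_1(x_l)\varkappa_l}{\varkappa_l},
\]
\[
\sigma_l=h^{\frac1{m_l+1}},\qquad\sigma=\sigma_1\cdots\sigma_N,\qquad
\tau=\begin{cases}h\log(1/h),&m=1,\\ h^{2/(m+1)},&m\ge2.\end{cases}
\]

\begin{thm}\label{thmB}
Assume (A1)--(A4) and Case B. For small $h>0$, \eqref{res} holds with $\re E_k(h)=e_k+\Oo(h^2)$ and
\[
\im E_k(h)=-\frac{\gamma_k}{4\cA'(e_k)}\,h^{1+\sum_l\frac2{m_l+1}}\,e^{-2S(e_k)/h}\bigl(t(e_k)+\Oo(\tau)\bigr)^2 .
\]
\end{thm}

The assumptions of \cite{As} imply those of the next theorem.

\begin{thm}\label{thmlog}
In Theorem \ref{thmB}, suppose that $\min V_1\notin I$, $N=m=1$ and $x_1=0$. Put $v=V_1'(0)-V_2'(0)$, $\varkappa=\sqrt{V_1(0)-e_k}$ and $r_\pm=r_0(0)\pm r_1(0)\varkappa$. Then
\[
\im E_k(h)=-\frac{\pi h^2e^{-2S(e_k)/h}}{4\cA'(e_k)\varkappa v}\Bigl(r_+^2+\frac{r_+^3r_-}{\varkappa v}\,h\log\frac1h+\Oo(h)\Bigr).
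\]
\end{thm}

\begin{thm}\label{thmemb}
Assume (A1)--(A4) and one of the following.
\begin{itemize}
\item[(i)] Case B holds, and $t$ changes sign at an interior point $E_*$ of $I$.
\item[(ii)] Case C holds, $0$ is an interior point of $I$, and $(r_0(0),r_1(0))\ne(0,0)$. Let $X_*$ be any zero of $\Ai$ if $r_0(0)\neq0$, and any zero of $\Ai'$ otherwise.
\end{itemize}
Then for every large $k$ there is $h_k\asymp1/k$ such that $E_k(h_k)$ is real and is an eigenvalue of $P$ on $L^2(\R)\oplus L^2(\R)$ for $h=h_k$. As $k\to\infty$, one has $E_k(h_k)\to E_*$ in (i), and $h_k^{-2/3}\zeta(E_k(h_k))\to X_*$ in (ii).
\end{thm}

\begin{rem}
Suppose that $r_0(0)r_1(0)\ge0$ and $(r_0(0),r_1(0))\ne(0,0)$. Since $\Ai>0>\Ai'$ on $[0,\infty)$, Theorem \ref{thmC} gives the width of every resonance with $e_k\le0$ with relative error $\Oo(h^{2/3})$ if $r_0(0)\ne0$, and $\Oo(h^{1/3})$ if $r_0(0)=0$. At fixed positive energies our remainder for the width is $\Oo(h^3\log(1/h))$, against $\Oo(h^{7/3})$ in \cite{FMW3}. For the real part at those energies, the bound $\Oo(h^2)$ of \cite{FMW3} is better than ours by a logarithm.
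\end{rem}

\begin{rem}
If $r_0$ and $r_1$ both vanish at a point where $V_1-V_2$ changes sign between $b$ and $c$, the theorems give only upper bounds. No general lower bound holds then. For $r_0=V_1-V_2$ and $r_1=0$, a constant rotation diagonalises $P$, and all the $E_k(h)$ are real.
\end{rem}

In Case C, any compact part of $I\cap(-\infty,0)$ falls under Case B with $N=m=1$. On such a part, Theorem \ref{thmC} follows from Theorem \ref{thmB} and the asymptotics of $\Ai$ and $\Ai'$. \emph{In Case C we may therefore assume that $\min V_1\notin I$}, and we do so from now on. We set
\[
\ell=\begin{cases}\log(1/h),&\min V_1\in I,\\1,&\min V_1\notin I,\end{cases}
\qquad
\tau_0=\begin{cases}h&\text{in Case B},\\ \tau&\text{in Case C}.\end{cases}
\]
In Case C we also put $N=1$, $x_1=0$ and $\sigma_1=\sigma$. In both cases $\sigma_l^2+\ell\tau_0=\Oo(\tau)$.

\section{Some preliminaries}\label{s3}

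Let $E\in\mathcal D_I$ and $\lambda=\re E$. The quantities $a,b,c,S,\varepsilon,\sigma,\tau$ refer to the real energy $\lambda$. We write $\langle f,g\rangle=\int fg\,dx$, without complex conjugation, and $\cW[f,g]=h(f'g-fg')$.

We first fix the contour. Let $\delta=\frac14(V_1^+-\max I)^{1/2}$. For $Y=(u,hu')$, the system and the scalar equations take the form $hY'=\Oo(1)Y$ in a sector slightly smaller than $\Omega$. By Gronwall's inequality on vertical segments we can choose $\theta$ so small that
\begin{equation}\label{ray}
\text{if $Y=\Oo(e^{-\delta x/h})$ as $x\to+\infty$, then $Y$ decays exponentially on $R+e^{i\theta}\R_+$.}
\end{equation}
Next we choose $R$ so large that the turning points lie in $(-R+1,R-1)$, that $\re\sqrt{V_1-E}\ge3\delta$ on $[R,\infty)$, and that
\[
\re\bigl(\sqrt{V_j-E}\,dx\bigr)\ge2\delta_1|dx|\quad\text{on }\R_\theta\setminus[-R,R]
\]
for some $\delta_1\in(0,\delta/2)$. To the right of $c$ we take $\sqrt{V_2-E}=-i\sqrt{E-V_2}$. In estimates, $\R_\theta$ is identified with $\R$ by arc length.

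On $[-R,R]$ we set
\[
\kappa_j=(V_j-\lambda)_+^{1/2},\qquad d_j(x,y)=\Bigl|\int_x^y\kappa_j\Bigr|,\qquad \rho_j=\bigl(|V_j-\lambda|+|hV_j'|^{2/3}+h\bigr)^{1/2},
\]
\[
M_j[u]=\rho_j^{1/2}|u|+\rho_j^{-1/2}|hu'|.
\]
Outside $[-R,R]$ we put $\rho_j=1$. Note that $\int_{-R}^R\rho_j^{-1}dx=\Oo(\ell)$ and
\begin{equation}\label{slow}
\rho_j(x)^2\le C\bigl(\rho_j(y)^2+|x-y|\bigr).
\end{equation}
Let $u_{j,L}$ and $u_{j,R}$ be non-zero solutions of $(P_j-E)u=0$ which decay at the left and at the right end of $\R_\theta$. They are unique up to constant factors and can be taken holomorphic in $E$. By \eqref{ray}, $u_{1,R}$ is also the solution which decays on $\R_+$.

\begin{lem}\label{LG}
The following holds uniformly for $E\in\mathcal D_I$ and $x,y\in[-R,R]$.
\begin{itemize}
\item[(i)] Every solution of $(P_j-E)u=0$ satisfies $M_j[u](x)\le Ce^{d_j(x,y)/h}M_j[u](y)$.
\item[(ii)] Normalise $u_{j,L}$ and $u_{j,R}$ by $M_1=1$ at $a$ for $j=1$, and by $M_2=1$ at $c$ for $j=2$. Then $M_1[u_{1,L}]\asymp e^{-d_1(x,a)/h}$ for $x\le b$, $M_1[u_{1,R}]\asymp e^{-d_1(x,a)/h}$ for $x\ge a$, and $M_2[u_{2,L}]\asymp e^{-d_2(x,c)/h}$.
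\item[(iii)] The $L^2$ norms of $u_{1,L}$ on $(-\infty,\frac{a+b}2]$ and of $u_{1,R}$ on $[\frac{a+b}2,\infty)$ are $\asymp1$.
\item[(iv)] $C|\cW[u_{1,L},u_{1,R}]|\ge h^{-1}\operatorname{dist}(E,\operatorname{spec}P_1)$ and $C|\cW[u_{2,L},u_{2,R}]|\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
After a smooth change of variable, $V_j$ is linear near a simple turning point and quadratic near the minimum of $V_1$. The following facts are checked directly on these two models. For a large constant $C_1$, the set $\{|V_j-\lambda|\le C_1(|hV_j'|^{2/3}+h)\}$ lies in a union $Z_j$ of at most two intervals. On each of them $\rho_j$ is comparable to a constant $\rho$, and the length is $\Oo(h/\rho)$. The quantity
\[
h\int_{\R_\theta\setminus Z_j}\Bigl(\frac{|V_j''|}{|V_j-E|^{3/2}}+\frac{|V_j'|^2}{|V_j-E|^{5/2}}\Bigr)|dx|
\]
is as small as we like if $C_1$ is large and $h$ is small. (It converges at infinity by Cauchy's estimates.) Finally, $\int_{[-R,R]\setminus Z_j}|\re\sqrt{V_j-E}-\kappa_j|\,dx=\Oo(h)$.

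On each component of $\R_\theta\setminus Z_j$ we can therefore use the Liouville--Green approximations $(V_j-E)^{-1/4}\exp(\pm\int\sqrt{V_j-E}/h)$ with small relative error, also for the derivatives \cite[Ch.~6]{Ol1}. Their proof by a Volterra equation only needs $\re\int_y^x\sqrt{V_j-E}\ge-Ch$ for $y<x$. Across $Z_j$, Gronwall's inequality shows that $M_j[u]$ changes by a bounded factor. This gives (i) and (ii).

On an interval of length $h/\rho_1$ the equation rescales to $u''=\Oo(1)u$ on a unit interval, so that $\int|u|^2\asymp\int\rho_1^{-1}M_1[u]^2$ there. The integral of $\rho_1^{-1}e^{-2d_1(x,a)/h}$ over either side of $\frac{a+b}2$ is $\asymp1$, also in the quadratic model. This gives (iii).

For $x<\frac{a+b}2<y$ the kernel of $(P_1-E)^{-1}$ is $u_{1,L}(x)u_{1,R}(y)/(h\cW[u_{1,L},u_{1,R}])$. The first part of (iv) thus follows from (iii) and the self-adjointness of $P_1$. For the second, let $x_*$ be the right end of $Z_2$. The Liouville--Green approximation gives $\im(hu_{2,R}'\bar u_{2,R})(x_*)\asymp1$, whereas
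\[
|\im(hu_{2,L}'\bar u_{2,L})(x_*)|=h^{-1}|\im E|\int_{-\infty}^{x_*}|u_{2,L}|^2dx=\Oo(h^{1/3}).
\]
Hence the two vectors $(\rho_2^{1/2}u,\rho_2^{-1/2}hu')(x_*)$, which have length $\asymp1$, are uniformly non-parallel.
\end{proof}

In the rest of this section $E$ is real. Let $\xi_j(x,E)$ be the smooth solution of $\xi_j\xi_j'^2=V_j-E$ with $\xi_1(b)=0$, $\xi_2(c)=0$, and put
\[
U_j=\sqrt\pi\,h^{-1/6}|\xi_j'|^{-1/2}\Ai(h^{-2/3}\xi_j),\qquad
\dot U_j=\sqrt\pi\,h^{1/6}\xi_j'|\xi_j'|^{-1/2}\Ai'(h^{-2/3}\xi_j).
\]
For $j=1$ we use these only for $x$ in a compact subset of $(a,\infty)$ and $E$ away from $\min V_1$. By the turning point theorem \cite[Ch.~11, \S7]{Ol1}, there are real multiples $u_1$ of $u_{1,R}$ and $u_2$ of $u_{2,L}$, and smooth functions $B_j,\tilde B_j$ of $(x,E)$, such that
\begin{equation}\label{airy}
u_j=U_j+hB_j\dot U_j,\qquad hu_j'=\dot U_j+h\tilde B_jU_j
\end{equation}
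up to errors $\Oo\bigl(h^2\rho_j^{-1/2}\exp(-\frac2{3h}(\xi_j)_+^{3/2})\bigr)$. In particular, away from $c$,
\begin{equation}\label{u2}
u_2=\begin{cases}\frac12\kappa_2^{-1/2}e^{-d_2(x,c)/h}(1+\Oo(h)),&x<c,\\[2pt]
(E-V_2)^{-1/4}\cos\bigl(\frac1h\int_c^x\sqrt{E-V_2}-\frac\pi4\bigr)+\Oo(h),&x>c.\end{cases}
\end{equation}
In Case C we have $\xi_j(0)=-E\xi_j'(0)^{-2}$ and $|\zeta|^{3/2}=|\xi_1(0)|^{3/2}+|\xi_2(0)|^{3/2}$. Therefore
\begin{equation}\label{zeta}
\zeta=-E\bigl(|\xi_1'(0)|^{-3}+|\xi_2'(0)|^{-3}\bigr)^{2/3}.
\end{equation}

Let $\mu_0<\mu_1<\cdots$ be the eigenvalues of $P_1$. Let $\phi_k$ be the normalised eigenfunctions, taken positive near $+\infty$. The first statement of the next lemma is the Bohr--Sommerfeld rule; see \cite{DMY} for a recent treatment down to the bottom of the well.

\begin{lem}\label{eig}
One has $\mu_k=e_k+\Oo(h^2)$. For $E=\mu_k$ and $x\le R$ at a fixed distance to the right of $b$,
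\[
\phi_k(x)=\tfrac12\bigl(\gamma_k/\cA'(\mu_k)\bigr)^{1/2}\kappa_1^{-1/2}e^{-d_1(x,b)/h}\bigl(1+\Oo(h\ell)\bigr).
\]
\end{lem}

\begin{proof}
Let $\alpha^2=2\cA(E)/\pi$. Define an increasing function $y(x)$ by $(y^2-\alpha^2)y'^2=V_1-E$, $y(a)=-\alpha$, $y(b)=\alpha$. We use Olver's result \cite[\S\S2--3]{Ol2} that $y'$, $1/y'$, $y''$ and $y'''$ remain bounded on compact sets when the two turning points coalesce.

For $E=\mu_k$, the function $\hat\phi=y'^{1/2}\phi_k$ then solves
\[
h^2\partial_y^2\hat\phi=(y^2-\alpha^2+h^2\Theta)\hat\phi\quad\text{on }y([-R,R]),
\]
with $\Theta$ bounded. It has $k$ zeros, and $h\partial_y\hat\phi/\hat\phi=\mp(y^2-\alpha^2)^{1/2}+\Oo(h)$ at $y(\pm R)$. So $\alpha^2$ is the $k$-th eigenvalue of a Robin problem which lies between the Neumann and Dirichlet problems for $-h^2\partial_y^2+y^2+h^2\Theta$. Both endpoints are in the forbidden region. The min-max principle gives $\alpha^2=\alpha_0^2+\Oo(h^2)$ with $\alpha_0^2=(2k+1)h$, which is the first statement.

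Let $H$ be the $k$-th normalised eigenfunction of $-h^2\partial_y^2+y^2$ on $\R$. Lemma \ref{LG} (i)--(iii) apply to this operator. The equations for $\hat\phi$ and $H$ differ by $\Oo(h^2)$, and $h\partial_y\hat\phi/\hat\phi-h\partial_yH/H=\Oo(h)$ at the endpoints. Solve inwards from each endpoint, using Duhamel's formula, Gronwall's inequality and $\int\rho^{-1}=\Oo(\ell)$. We get $\hat\phi=C_\pm(H+H_\pm)$ on $\pm y\ge0$, with $M[H_\pm]=\Oo(h\ell)M[H]$. Comparison at $y=0$ gives $C_-=C_+(1+\Oo(h\ell))$.

To find $C_+$ we show that, for $f$ bounded in $C^2$,
\begin{equation}\label{arcsine}
\int fH^2dy=\frac1\pi\int_{-\alpha_0}^{\alpha_0}\frac{f\,dy}{\sqrt{\alpha_0^2-y^2}}+\Oo(h).
\end{equation}
There is no error for affine $f$. Subtract the affine part at $0$, put $y=\alpha_0s$ and divide by $\alpha_0^2$. This reduces the claim to the case $\alpha_0=1$, with $f''$ bounded and $h$ replaced by $1/(2k+1)$. In that case we use a partition of unity and \eqref{airy} at both turning points. A second primitive of $\Ai(X)^2$ is
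\[
\tfrac13\bigl(2X^2\Ai^2-2X\Ai'^2-\Ai\Ai'\bigr)=\tfrac2{3\pi}(-X)_+^{3/2}+\Oo(1).
\]
Two integrations by parts therefore give
\[
\pi h^{-1/3}\int g(\xi)\Ai(h^{-2/3}\xi)^2d\xi=\frac12\int_{\xi<0}g(\xi)|\xi|^{-1/2}d\xi+\Oo(h)
\]
for $g\in C^2_c$. This proves \eqref{arcsine} up to a constant factor, which is determined by taking $f=1$.

With $f=y'^{-2}$, \eqref{arcsine} gives $1=\|\phi_k\|^2=\frac2\pi\cA'(\mu_k)C_+^2(1+\Oo(h\ell))$. Finally, as $y\to+\infty$,
\[
H\sim(\pi h)^{-1/4}(2^kk!)^{-1/2}(2y/\sqrt h)^ke^{-y^2/2h},
\]
\[
\int_{\alpha_0}^y\sqrt{s^2-\alpha_0^2}\,ds=\frac{y^2}2-\frac{\alpha_0^2}4-\frac{\alpha_0^2}2\log\frac{2y}{\alpha_0}+o(1).
\]
This determines the constant in the Liouville--Green approximation of $H$. At a fixed distance to the right of $\alpha_0$,
\[
H=\tfrac12(2\gamma_k/\pi)^{1/2}(y^2-\alpha_0^2)^{-1/4}e^{-\int_{\alpha_0}^y\sqrt{s^2-\alpha_0^2}\,ds/h}(1+\Oo(h)).
\]
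Replacing $\alpha_0$ by $\alpha$ changes the integral by $\Oo(h^2\ell)$. Returning to the variable $x$, we obtain the lemma.
\end{proof}

\section{Fundamental solutions}\label{s4}

\subsection{Definitions}
Let $\mathcal B_k=\{|E-\mu_k|\le\delta_2h\}$ with $\delta_2>0$ small, and let $p=a(\mu_k)$, $q=c(\mu_k)$. For $E\in\mathcal B_k$ we have $d_1(p,a)+d_2(q,c)=\Oo(h)$. We claim that, with the normalisation of Lemma \ref{LG},
\begin{equation}\label{nonzero}
|u_{1,L}(p)|\asymp|u_{1,R}(p)|\asymp\rho_1(p)^{-1/2},\qquad|u_{2,L}(q)|\asymp\rho_2(q)^{-1/2}.
\end{equation}
Let first $E=\mu_k$. Then $u=|\phi_k|$ is increasing and convex on $(-\infty,p]$. With $s=h/\rho_1(p)$ we get $u'(p-s)\le u(p)/s$, and the equation gives $u'(p)-u'(p-s)\le Cu(p)/s$. So $\rho_1^{1/2}u\asymp M_1[u]\asymp1$ at $p$. For $E\in\mathcal B_k$, Green's formula on the two half-lines and Lemma \ref{LG} show that $\cW[u_{1,L},\phi_k]$ and $\cW[u_{1,R},\phi_k]$ are $\Oo(\delta_2)$ at $p$. This gives the first part of \eqref{nonzero} if $\delta_2$ is small. The same argument applies to $u_{2,L}$.

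For $E\in\mathcal B_k$ we define the following functions.
\begin{itemize}
\item $\phi$ is the continuous function with $\phi(p)=\phi_k(p)$ which is a multiple of $u_{1,L}$ for $x\le p$ and of $u_{1,R}$ for $x\ge p$.
\item $\phi^\circ$ solves $(P_1-E)\phi^\circ=0$, with $\phi^\circ(p)=0$ and $h\partial_x\phi^\circ(p)=1/\phi(p)$.
\item $\psi$ is the multiple of $u_{2,L}$ whose value at $q$ is that of $u_2$ for $E=\mu_k$.
\item $\psi^+$ is the multiple of $u_{2,R}$ with $\cW[\psi,\psi^+]=1$.
\end{itemize}
With $x_<=\min\{x,y\}$ and $x_>=\max\{x,y\}$, let
\[
g_1(x,y)=\begin{cases}\phi^\circ(x_<)\phi(x_>),&x,y\ge p,\\-\phi(x_<)\phi^\circ(x_>),&x,y\le p,\\0&\text{otherwise},\end{cases}
\qquad g_2(x,y)=\psi(x_<)\psi^+(x_>),
\]
\[
\chi=\frac{g_2(\cdot,q)}{\psi(q)},\qquad\tilde g_2(x,y)=g_2(x,y)-\chi(x)\psi(y),\qquad\tilde\psi=\frac{\tilde g_2(q,\cdot)}{\psi(q)}.
\]
We use the same letters for the integral operators. Let $\Delta_1$ be $h/\phi(p)$ times the Dirac mass at $p$, and $\Delta_2$ be $h/\psi(q)$ times the Dirac mass at $q$. Computing the jumps of the derivatives, we find
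\begin{equation}\label{fund}
\begin{aligned}
(P_1-E)g_1f&=hf-\langle\phi,f\rangle\Delta_1,&(P_1-E)\phi&=D(E)\Delta_1,\\
(P_2-E)\tilde g_2f&=hf-\langle\psi,f\rangle\Delta_2,&(P_2-E)\chi&=\Delta_2,
\end{aligned}
\end{equation}
and $(P_2-E)g_2f=hf$, $(g_1f)(p)=0$. Pairing with $\phi_k$ shows that
\begin{equation}\label{D}
D(E)=h^{-1}(\mu_k-E)\langle\phi_k,\phi\rangle .
\end{equation}

All these objects are holomorphic in $E\in\mathcal B_k$. The kernel $\tilde g_2$ vanishes for $x\ge\max\{y,q\}$, and it does not change when a multiple of $\psi$ is added to $\psi^+$. Hence $\phi,\psi,g_1,\tilde g_2$ are real on $\R$ when $E$ is real.

We now introduce the weight
\[
\Phi(x)=\int_{-\infty}^x\mathbf 1_{\{b<y<c\}}\min\{\kappa_1,\kappa_2\}\,dy+\delta(x-R)_+ .
\]
Let $\tilde\kappa_j=\kappa_j-\Phi'\ge0$ on $[-R,R]$, let $\tilde\kappa_j=\delta_1$ elsewhere, and let $\tilde d_j(x,y)=|\int_x^y\tilde\kappa_j|$. The pair $(K_1,K_2)$ will denote any one of
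\begin{itemize}
\item[(a)] $(e^{\Phi/h}W^*g_1e^{-\Phi/h},\ e^{\Phi/h}W\tilde g_2e^{-\Phi/h})$ on $\R$, for $E\in\mathcal B_k$;
\item[(b)] $(W^*g_1,\ Wg_2)$ on $\R_\theta$, for $E\in\mathcal B_k$;
\item[(c)] $(hW^*(P_1-E)^{-1},\ hW(P_2-E)^{-1})$ on $\R_\theta$, for $E\in\mathcal D_I\setminus\bigcup_k\mathcal B_k$.
\end{itemize}
Lemma \ref{LG}, \eqref{nonzero} and the Liouville--Green approximation on $|x|>R$ give
\begin{equation}\label{K}
|K_j(x,y)|\le C\rho_j(x)^{-1/2}\rho_j(y)^{-1/2}e^{-\tilde d_j(x,y)/h}.
\end{equation}
The same bound holds with $W$ or $W^*$ replaced by $1$ or $h\partial_x$. For $K_2$ in (a) we use here that $\tilde g_2=0$ for $x\ge\max\{y,q\}$, and that solutions of $(P_2-E)u=0$ grow at most by a factor $Ce^{C|x-y|}$ between two points of $[R,\infty)$.

In setting (a), we say that $e^{\Phi/h}W^*\phi$ and $e^{-\Phi/h}\phi$ are \emph{of type $1$}, and that $e^{(S-\Phi)/h}\psi$ and $e^{(S-\Phi)/h}\tilde\psi$ are \emph{of type $2$}. In setting (b), $\chi$ and $W\chi$ are of type $2$. These functions satisfy
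\begin{equation}\label{type}
|f|\le C\rho_1^{-1/2}e^{-\tilde d_1(\cdot,a)/h}\ \text{(type 1)},\qquad
|f|\le C\rho_2^{-1/2}e^{-\tilde d_2(\cdot,R)/h}\ \text{(type 2)}.
\end{equation}
For $f$ of type $i$ and $\hat f$ of type $j$, set
\[
\mathcal I_n=\langle\hat f,K_{3-j}\cdots K_iK_{3-i}f\rangle,
\]
with $n-1$ alternating factors. This is an $n$-fold integral. Here $n\ge1$ is odd if $i\ne j$, and $n\ge2$ is even if $i=j$. Let $\mathcal X_j=\rho_j^{-1/2}L^\infty$.

\begin{pro}\label{born}
(i) The operators $K_j:\mathcal X_{3-j}\to\mathcal X_j$ have norm $\Oo(1)$, and $K_1K_2$ and $K_2K_1$ have norm $\Oo(\tau^{1/2})$.

(ii) If $i=j$, then $\sum_n|\mathcal I_n|=\Oo(\tau)$.

(iii) If $i=1$ and $j=2$, then $\mathcal I_N=\Oo(\sigma)$ and $\sum_{n\ne N}|\mathcal I_n|=\Oo(\sigma\tau)$. In Case B, moreover, $\sum_{n\ge N+4}|\mathcal I_n|=\Oo(\sigma\tau^2)$.
\end{pro}

The proof occupies the rest of this section.

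\subsection{A local estimate}
If $b\le c$, the points $x_1,\dots,x_N$ divide $\R$ into closed intervals $J_0,\dots,J_N$, numbered from left to right. If $c<b$, let $J_0=(-\infty,c]$ and $J_1=[b,\infty)$. Put $j_l=1$ for even $l$ and $j_l=2$ for odd $l$. Inside the barrier, $V_{j_l}$ is then the smaller potential on $J_l$. Let
\[
\nu=(\rho_1\rho_2)^{-1/2},\qquad
\eta_l(x)=\mathbf 1_{J_l}(x)\int_{J_l}e^{-\tilde d_{3-j_l}(x,y)/h}\nu(y)\,dy .
\]
In Case C we also set
\[
y_0=h^{1/2}\varepsilon^{1/4},\qquad s_0(x)=\frac{h(|x|+\varepsilon)^{1/2}}{|x|+y_0}.
\]

\begin{lem}\label{eta}
One has $\eta_l=\Oo(\tau^{1/2})$, $\int_{-R}^R\eta_l\nu\,dx=\Oo(\tau)$, and $\eta_l=\Oo(h)$ for $|x|\ge R$. In Case B, $\eta_l(x_i)=\Oo(\sigma_i)$. In Case C, $\eta_l$ and $s_0\nu$ are $\Oo(\sigma)$, and $\int_{-R}^Rs_0\nu^2dx=\Oo(\tau)$.
\end{lem}

\begin{proof}
We have $\eta_l(x)\le Cs(x)\nu(x)$ whenever $s(x)$ is a length such that, for all $y\in J_l$,
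\[
\frac{\tilde d_{3-j_l}(x,y)}h\ge\frac{|x-y|}{Cs(x)}-C,\qquad\nu(y)\le C\nu(x)\Bigl(1+\frac{|x-y|}{s(x)}\Bigr)^C.
\]
For $|x|\ge R$ we can take $s=h$. For each of the choices below, the second condition follows from \eqref{slow} and the lower bounds on $\rho_j$.

In Case B, near a zero $x_*\in[b,c]$ of $V_1-V_2$ of order $n$, we have $\tilde\kappa_{3-j_l}=|\kappa_1-\kappa_2|\asymp|x-x_*|^n$ and $\nu\asymp1$. There we take $s=h/(|x-x_*|^n+h^{n/(n+1)})$. Elsewhere on $J_l$, $\tilde\kappa_{3-j_l}\ge1/C$ and we take $s=h$. Since $\nu=\Oo(h^{-1/4})$ and $\int_{-R}^R\nu^2=\Oo(\ell)$, the assertions follow.

In Case C we have $\rho_j\ge h^{1/3}/C$ and $\rho_1^2+\rho_2^2\asymp|x|+\varepsilon$ on $[-R,R]$. For $|x|\le\varepsilon/C$ with $C$ large, $\nu\asymp\varepsilon^{-1/2}$ and $s_0\asymp h\varepsilon^{1/2}/(|x|+y_0)$. For $|x|\ge\varepsilon/C$,
\[
s_0\nu=\Oo(h^{5/6}\varepsilon^{-3/4})=\Oo(\sigma),\qquad s_0\nu^2\le Ch|x|^{-1}(\rho_1^{-1}+\rho_2^{-1}).
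\]
These give the assertions on $s_0$. If $\lambda\le0$, then $C\tilde\kappa_{3-j_l}\ge|x|(|x|+\varepsilon)^{-1/2}$ on $J_l\cap[-R,R]$, so we can take $s=s_0$. If $\lambda>0$, we take $s=h/\rho_2$ on $J_0$. Near $c$ on $J_0$ we have $\rho_2^2\asymp|x-c|+h^{2/3}$ and $\rho_1^2\asymp|x-c|+\varepsilon$. Hence $s\nu=h\rho_1^{-1/2}\rho_2^{-3/2}=\Oo(\sigma)$ and $\int_{-R}^cs\nu^2=h\int_{-R}^c\rho_1^{-1}\rho_2^{-2}=\Oo(\tau)$. On $J_1$ we take $s=h/\rho_1$ and argue in the same way.
\end{proof}

\subsection{Proof of Proposition \ref{born} when $b\le c$}
Let
\[
L_jf(x)=\int e^{-\tilde d_j(x,y)/h}f(y)\nu(y)\,dy,\qquad\omega_l(x)=e^{-\tilde d_{j_l}(x,J_l)/h}.
\]
The $L_j$ are uniformly bounded on $L^\infty$, and $\rho_j^{1/2}|K_jf|\le CL_j(\rho_{3-j}^{1/2}|f|)$ by \eqref{K}. We claim that
\begin{equation}\label{rules}
\begin{aligned}
L_{3-j_l}\omega_l&\le\eta_l+C\sigma_l\omega_{l-1}+C\sigma_{l+1}\omega_{l+1}+\Oo(h^\infty),\\
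L_{j_l}\eta_l&\le C\tau\omega_l,\qquad L_{j_l}\mathbf 1_{J_l}\le C\omega_l,
\end{aligned}
\end{equation}
where the terms with $\omega_{-1}$ or $\omega_{N+1}$ are absent.

The second line follows from Lemma \ref{eta} and the additivity of $\tilde d_j$. For the first line we split the integral. The part over $J_l$ equals $\eta_l(x)$ if $x\in J_l$. It is at most $\eta_l(x_{l+1})\omega_{l+1}(x)$ if $x>x_{l+1}$, and at most $\eta_l(x_l)\omega_{l-1}(x)$ if $x<x_l$. The part over $J_{l+1}$ is at most
\[
\omega_{l+1}(x)\int_{J_{l+1}}\omega_l\nu\,dy=\eta_{l+1}(x_{l+1})\,\omega_{l+1}(x),
\]
and similarly for $J_{l-1}$. On the remaining intervals $\omega_l$ is exponentially small. This proves \eqref{rules}.

In particular $L_{3-j_l}\mathbf 1_{J_l}\le L_{3-j_l}\omega_l=\Oo(\tau^{1/2})$. Writing $1\le\sum_l\mathbf 1_{J_l}$, we get $L_1L_21+L_2L_11=\Oo(\tau^{1/2})$, which proves (i).

By (i), the tails of the sums in (ii) and (iii) are smaller than any given power of $h$. So it suffices to consider each fixed $n$. By \eqref{type}, $|\mathcal I_n|$ is at most a constant times $L_j\cdots L_{3-i}\omega$, with $n$ factors, evaluated at $a$ if $j=1$ and at $R$ if $j=2$. Here $\omega=\omega_0$ if $i=1$, and $\omega=\omega_N$ if $i=2$.

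Apply \eqref{rules} $n$ times. Up to $\Oo(h^\infty)$, the result is a combination of the $\omega_l$ with $j_l=j$ and the $\eta_l$ with $j_l\ne j$. The latter vanish at the point of evaluation. The coefficient of $\omega_l$ is a sum over walks in $\{0,\dots,N\}$. A step between $l-1$ and $l$ uses one factor $L$ and gives $\Oo(\sigma_l)=\Oo(\tau^{1/2})$. A pause $\omega_l\to\eta_l\to\omega_l$ uses two factors and gives $\Oo(\tau)$. Thus every coefficient is $\Oo(\tau^{n/2})$, which proves (ii).

In (iii), $\omega_l(R)=\Oo(h^\infty)$ for odd $l<N$, so only walks from $0$ to $N$ count. Such a walk passes every $x_l$. Hence $\mathcal I_n=\Oo(h^\infty)$ for $n<N$, and $\mathcal I_n=\Oo(\sigma\tau^{(n-N)/2})$ for $n\ge N$. \qed

\subsection{Proof of Proposition \ref{born} when $c<b$}
Now we have to use the oscillations on $[c,b]$. Put $\eta=h+\eta_0+\eta_1+s_0\nu\mathbf 1_{[c,b]}$. By Lemma \ref{eta}, $\eta=\Oo(\sigma)$ and $\int_{-R}^R\eta\nu=\Oo(\tau)$.

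We call a function $f=\Oo(\rho_j^{-1/2})$ on $[-R,R]$ a \emph{$j$-wave} if it has the following two properties.
\begin{itemize}
\item On $J_{2-j}$ it is $\Oo(\rho_j^{-1/2}e^{-d_j(\cdot,y)/h})$ for some $y$.
\item The interval $[c,b]$ splits into boundedly many pieces, on each of which $f=\alpha_1u+\alpha_2hu'$. Here $\alpha_1,\alpha_2$ are bounded in $C^1$, $(P_j-E)u=0$ and $M_j[u]=\Oo(1)$.
\end{itemize}
Functions of type $j$ are $j$-waves. So are $\rho_j(y)^{1/2}K_j(\cdot,y)$ and $\rho_j(y)^{1/2}K_j(y,\cdot)$, uniformly in $y$.

Let $f_1$ be a $1$-wave and $f_2$ a $2$-wave. We take a common subdivision of $[c,b]$ which has $0$ among its points. We claim that \emph{on each piece $f_1f_2$ has a primitive which is $\Oo(\eta)$}. Let $u,\tilde u$ be the solutions which occur in $f_1,f_2$, and put
\[
G_0=h(u'\tilde u-u\tilde u'),\qquad G_1=h^2u'\tilde u'-(V_2-E)u\tilde u .
\]
Both are $\Oo(\varepsilon^{1/2}\nu)$, because $\rho_j=\Oo(\varepsilon^{1/2})$ on $[c,b]$. The equations give
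\begin{gather*}
(V_1-V_2)u\tilde u=hG_0',\qquad(V_1-V_2)u\,h\tilde u'=hG_1'+hV_2'u\tilde u,\\
hu'\tilde u=h(u\tilde u)'-u\,h\tilde u',\qquad h^2u'\tilde u'=h(u\,h\tilde u')'-(V_2-E)u\tilde u .
\end{gather*}
Since $|V_1-V_2|\asymp|x|=\Oo(\varepsilon)$ on $[c,b]$, it follows that
\[
f_1f_2=Q'+\Oo(h\varepsilon^{1/2}\nu x^{-2}),\qquad Q=\Oo(h\varepsilon^{1/2}\nu|x|^{-1}).
\]
For $y_0\le x\le b$ we have $\int_x^b\nu(y)y^{-2}dy\le C\varepsilon^{-1/2}/x\le C\nu(x)/x$, and similarly for $c\le x\le-y_0$. This proves the claim for $|x|\ge y_0$. On $|x|\le y_0$ we have $\int\nu=\Oo(\sigma)$ and $s_0\nu\asymp\sigma$, so the claim holds there too.

Combining the claim with Lemma \ref{eta} on $J_0$ and $J_1$, we get
\begin{equation}\label{vdc}
\int_Jf_1f_2\,dx=\Oo(\sigma)\quad\text{for every interval }J\subset[-R,R].
\end{equation}
By \eqref{K}, each $K_j$ is uniformly bounded, and an integration over $|y|>R$ gives a factor $\Oo(h)$. Applying \eqref{vdc} to the middle variable of $K_1K_2$ and $K_2K_1$, we see that these operators have norm $\Oo(\sigma)$. This proves (i).

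Let $f$ be of type $3-j$, and let $K$ be $K_j$ or its transpose. In the same way, $Kf=\Oo(\sigma\rho_j^{-1/2})$. By \eqref{K} and \eqref{type}, $\int_{|x|>R}|Kf|=\Oo(h)$. Hence
\begin{equation}\label{crude}
|\mathcal I_n|\le(C\sigma)^{\lceil n/2\rceil}.
\end{equation}
Since $\sigma^2=\Oo(\tau)$, this suffices for all $n$ except $2$ and $3$. For these two we show that
\begin{equation}\label{split}
Kf=\sigma f_j+\Oo(\eta\rho_j^{-1/2})\quad\text{on }[-R,R],\qquad f_j\text{ a $j$-wave}.
\end{equation}
The kernel of $K$ is a product of a function of $x$ and a function of $y$, or a sum of two such products, on each side of the diagonal. For $x\in[c,b]$, $Kf(x)$ is therefore a finite sum of $j$-waves multiplied by integrals $\int_{\pm\infty}^x$ of products of a $1$-wave and a $2$-wave. By the claim, on each piece such an integral is a constant $\Oo(\sigma)$ plus $\Oo(\eta(x))$. For $x\in J_{2-j}$, the integration over $y\in J_{2-j}$ gives $\Oo(\eta\rho_j^{-1/2})$. The rest is $\Oo(\sigma\rho_j^{-1/2}e^{-d_j(x,[c,b])/h})$ by \eqref{vdc}. On $J_{j-1}$, only the bound $Kf=\Oo(\sigma\rho_j^{-1/2})$ is required. This proves \eqref{split}.

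From \eqref{split} and \eqref{vdc} we obtain $\mathcal I_2=\Oo(\sigma^2+\tau)$ and
\[
\mathcal I_3=\langle{}^tK_1\hat f,K_2f\rangle=\Oo(\sigma^3+\sigma\tau).
\]
Together with \eqref{crude}, this completes the proof. \qed

\section{Solutions to the system}\label{s5}

Let $E\in\mathcal B_k$. We define $w=(w_1,w_2)$ on $\R$ and $z=(z_1,z_2)$ on $\R_\theta$ by
\[
w_1=\phi-g_1Ww_2,\quad w_2=-\tilde g_2W^*w_1,\qquad\qquad z_1=-g_1Wz_2,\quad z_2=\chi-g_2W^*z_1 .
\]
By Proposition \ref{born} (i), these equations are solved by the series
\[
e^{\Phi/h}W^*w_1=\sum_{n\ge0}(K_1K_2)^ne^{\Phi/h}W^*\phi,\qquad Wz_2=\sum_{n\ge0}(K_2K_1)^nW\chi,
\]
in the settings (a) and (b) respectively. The functions $w$ and $z$ are continuous, with $w_1(p)=\phi(p)$ and $z_1(p)=0$. By \eqref{fund},
\begin{equation}\label{wz}
(P-E)w=\begin{pmatrix}F_0\Delta_1\\T\Delta_2\end{pmatrix},\qquad(P-E)z=\begin{pmatrix}F_1\Delta_1\\\Delta_2\end{pmatrix},
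\end{equation}
where
\[
F_0=D+\langle\phi,Ww_2\rangle,\qquad T=\langle\psi,W^*w_1\rangle,\qquad F_1=\langle\phi,Wz_2\rangle .
\]
We also put $\tilde T=w_2(q)/\psi(q)$ and $\Lambda=z_2(q)/\psi(q)$. All these are holomorphic on $\mathcal B_k$, and $F_0,T,\tilde T$ are real for real $E$.

By \eqref{K} and \eqref{type}, $z$ decays exponentially at both ends of $\R_\theta$, and $w$ at $-\infty$. Moreover $(w,hw')=\Oo(e^{-\delta x/h})$ as $x\to+\infty$, for fixed $h$. By \eqref{ray}, the continuation of $w$ also decays exponentially on $\R_\theta$.

For odd $n$, let
\[
T_n=\bigl\langle\psi,(W^*g_1W\tilde g_2)^{(n-1)/2}W^*\phi\bigr\rangle,\qquad\text{so that}\qquad T=\sum_{n\text{ odd}}T_n .
\]

\begin{lem}\label{coef}
Uniformly on $\mathcal B_k$, one has
\begin{gather*}
T,\tilde T=\Oo(\sigma e^{-S/h}),\qquad T=T_N+\Oo(\tau\sigma e^{-S/h}),\\
F_0=D+\Oo(\tau_0),\qquad\Lambda=\psi^+(q)/\psi(q)+\Oo(\tau_0)=\Oo(1).
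\end{gather*}
Moreover $\im\Lambda(\mu_k)=1+\Oo(\tau_0)$.
\end{lem}

\begin{proof}
We have $\tilde T=-\langle\tilde\psi,W^*w_1\rangle$ and $\Lambda=\psi^+(q)/\psi(q)-\langle\chi,W^*z_1\rangle$. So Proposition \ref{born} gives the displayed estimates, with $\tau$ in place of $\tau_0$.

In Case B we must improve $\Oo(\tau)$ to $\Oo(h)$. As before, it suffices to treat each term of the series for $F_0-D$ separately. This term is an $n$-fold integral, $n$ even, of a chain of kernels which begins and ends with $\phi$. If one of the variables exceeds $x_1$, the chain has to cross $[b,x_1]$, and this region contributes $\Oo(e^{-1/Ch})$. On $(-\infty,x_1]$ the kernel of $W\tilde g_2$ is $\Oo(e^{-|x-y|/Ch})$, so its norm on $L^2$ is $\Oo(h)$. The norm of $W^*g_1$ on $L^2$ is $\Oo(\ell)$, because $\int_{-R}^R\rho_1^{-1}=\Oo(\ell)$. The functions $\phi$ and $W^*\phi$ are $\Oo(1)$ in $L^2$. Hence the term is $\Oo(h(h\ell)^{n/2-1})$. For $\Lambda$ we exchange the two components and use the part of $\R_\theta$ to the right of $x_N$.

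Finally, let $E=\mu_k$. Then $\cW[\psi,\im\psi^+]=0$, so $\im\psi^+$ is a multiple of $\psi=u_2$. By \eqref{u2} and $\cW[\psi,\psi^+]=1$,
\[
\psi^+=i(E-V_2)^{-1/4}\exp\Bigl(\frac ih\int_c^x\sqrt{E-V_2}-\frac{i\pi}4\Bigr)+\Oo(h)
\]
at a fixed distance to the right of $c$. Hence $\im\psi^+=(1+\Oo(h))\psi$.
\end{proof}

\section{Connection of the solutions}\label{s6}

By \eqref{wz}, the combination $w-Tz$ has no source at $q$. Thus $T$ connects the state in the well with the outgoing wave, and we now compute it. In this section $E=\mu_k$, so that $\phi=\phi_k$ and $\psi=u_2$.

\begin{lem}\label{TB}
In Case B,
\[
T_N=\tfrac12(\gamma_k/\cA')^{1/2}\sigma e^{-S/h}\bigl(t(E)+\Oo(h\ell+h^{2/(m+1)})\bigr).
\]
\end{lem}

\begin{proof}
For $x>y$ in a compact subset of $(b,c)$, the Liouville--Green approximation and the normalisation of the Wronskians give
\begin{equation}\label{wkbK}
\begin{aligned}
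W^*g_1(x,y)&=\frac{(r_0+r_1\kappa_1)(x)+\Oo(h)}{2\sqrt{\kappa_1(x)\kappa_1(y)}}\,e^{-d_1(x,y)/h},\\
W\tilde g_2(x,y)&=\frac{(r_0-r_1\kappa_2)(x)+\Oo(h)}{2\sqrt{\kappa_2(x)\kappa_2(y)}}\,e^{-d_2(x,y)/h}.
\end{aligned}
\end{equation}
(The term $\chi(x)\psi(y)$ is exponentially smaller.) On $[-R,R]^N$ the integrand of $T_N$ is $\Oo(e^{-\Psi/h}\prod_l\nu(y_l))$, where
\[
\Psi=d_1(b,y_1)+d_2(y_1,y_2)+d_1(y_2,y_3)+\dots+d_2(y_N,c)\ge S .
\]
Equality requires the path $b,y_1,\dots,y_N,c$ to cross the barrier once, always with the smaller potential. It must then change index at each $x_l$, so that $y_l=x_l$ for all $l$. The complement of a neighbourhood of this point, including the region where some $|y_l|>R$, contributes $\Oo(e^{-(S+1/C)/h})$. In the neighbourhood,
\[
\Psi-S=\sum_l\Bigl|\int_{x_l}^{y_l}(\kappa_1-\kappa_2)\Bigr|
=\sum_l\frac{v_l(y_l-x_l)^{m_l+1}}{2(m_l+1)!\,\varkappa_l}\bigl(1+\Oo(y_l-x_l)\bigr).
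\]
By Lemma \ref{eig}, \eqref{u2} and \eqref{wkbK}, the amplitude is a smooth function up to $\Oo(h\ell)$. Its value at $(x_1,\dots,x_N)$ is
\[
2^{-N-1}(\gamma_k/\cA')^{1/2}\prod_l\varkappa_l^{-1}\bigl(r_0(x_l)-(-1)^lr_1(x_l)\varkappa_l\bigr).
\]
Change each variable so that its phase is an exact power, and use $\int e^{-Ay^{n}/h}dy=2\Gamma(1+\frac1n)(h/A)^{1/n}$ with $n=m_l+1$. The linear terms of the amplitude integrate to zero, because $n$ is even. This gives the lemma.
\end{proof}

\begin{lem}\label{T3}
Under the assumptions of Theorem \ref{thmlog}, with $\varkappa$ and $r_\pm$ evaluated at $E$,
\[
T_3=\frac{r_+r_-}{2\varkappa v}\,T_1\,h\log\frac1h+\Oo(h^{3/2}e^{-S/h}).
\]
\end{lem}

\begin{proof}
Write $T_3=\int Y_1Y_2\,dy$, with $Y_1(y)=\int\psi(x)W^*g_1(x,y)\,dx$ and $Y_2=W\tilde g_2W^*\phi$. By \eqref{rules},
\[
|Y_1Y_2|\le Ce^{-S/h}\nu\,(\eta_1+h^{1/2}\omega_0)(\eta_0+h^{1/2}\omega_1).
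\]
Fix a small $d>0$. Then the regions $|y|\le h^{1/2}$ and $d\le|y|\le R$ contribute $\Oo(h^{3/2}e^{-S/h})$. So does the region $|y|>R$, where $e^{(S-\Phi)/h}Y_1=\Oo(h^{1/2})$ and $e^{\Phi/h}Y_2=\Oo(e^{-(|y|-R)/Ch})$.

Let $h^{1/2}\le y\le d$. We have $\int_y^\infty\omega_0\nu=\Oo(h^{1/2}e^{-y^2/Ch})$. Hence, in the integral defining $Y_2(y)$, we may use the kernel $W\psi^+(y)\psi(\cdot)$ on the whole line, and we get
\[
Y_2(y)=\varkappa^{-1/2}e^{d_2(y,c)/h}\Bigl(r_-T_1+\Oo\bigl(h^{1/2}e^{-S/h}(y+e^{-y^2/Ch})\bigr)\Bigr).
\]
In $Y_1(y)$ the region $x<y$ contributes $\Oo(he^{-d_2(y,c)/h})$. For $x>y$ we use \eqref{u2} and \eqref{wkbK}. The exponent is $d_2(y,c)+\int_y^x(\kappa_1-\kappa_2)$, and $\kappa_1-\kappa_2=vx/2\varkappa+\Oo(x^2)$. One integration by parts gives
\[
Y_1(y)=e^{-d_2(y,c)/h}\Bigl(\frac{hr_+}{2\varkappa^{1/2}vy}+\Oo(h+h^2y^{-3})\Bigr).
\]
Since $T_1=\Oo(h^{1/2}e^{-S/h})$, it follows that
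\[
\int_{h^{1/2}}^dY_1Y_2\,dy=\frac{r_+r_-}{4\varkappa v}\,T_1\,h\log\frac1h+\Oo(h^{3/2}e^{-S/h}).
\]
For $-d\le y\le-h^{1/2}$ the two factors exchange their roles. With the same errors, $Y_1$ is replaced by $\phi^\circ(y)T_1$, and $Y_2$ by $hr_+r_-\phi(y)/(v|y|)$. Since $\phi^\circ\phi=1/(2\varkappa)+\Oo(|y|)$ there, this interval gives the same contribution.
\end{proof}

\begin{lem}\label{TC}
In Case C, $T_1=\cA'^{-1/2}\mathcal T(E,h)+\Oo(\sigma^3e^{-S/h})$.
\end{lem}

\begin{proof}
We have $T_1=\langle\phi_k,Wu_2\rangle$, and $\phi_k=\cA'^{-1/2}(1+\Oo(h))u_1$ by Lemma \ref{eig}. Insert a cut-off supported in $(a,R)$ and equal to $1$ near the interval between $b$ and $c$. The error is $\Oo(e^{-(S+1/C)/h})$. Now use \eqref{airy}, and note that $h=\Oo(\sigma^2)$. It suffices to prove, for smooth $f(x,E)$ compactly supported in $a<x<R$, that
\begin{equation}\label{overlap}
\begin{aligned}
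\int fU_1U_2\,dx&=f(0,E)\,\pi v^{-1/2}h^{1/3}\beta^{-1}\Ai(h^{-2/3}\zeta)+\Oo(\sigma^3e^{-S/h}),\\
\int fU_1\dot U_2\,dx&=-f(0,E)\,\pi v^{-1/2}h^{2/3}\beta\Ai'(h^{-2/3}\zeta)+\Oo(\sigma^3e^{-S/h}),
\end{aligned}
\end{equation}
and that the same integrals with $\dot U_1$ in place of $U_1$ are $\Oo(\sigma e^{-S/h})$.

If $f$ is constant and the $V_j$ are linear, \eqref{overlap} holds without error. This follows from \eqref{zeta}, from the identity
\[
\int\Ai(s_1+\alpha_1x)\Ai(s_2-\alpha_2x)\,dx=\frac1{(\alpha_1^3+\alpha_2^3)^{1/3}}\Ai\Bigl(\frac{\alpha_2s_1+\alpha_1s_2}{(\alpha_1^3+\alpha_2^3)^{1/3}}\Bigr),\qquad\alpha_j>0,
\]
which is obtained by Fourier transformation, and from its derivative in $s_2$.

Suppose that $|\zeta|\le h^{2/3}$, and put $x=h^{2/3}y$. Then $h^{-2/3}\xi_j$ differs by $\Oo(h^{2/3}(1+y^2))$ from the corresponding function for the linearised potentials. For large $|y|$, one of the two Airy factors is $\Oo(e^{-|y|^{3/2}/C})$. So linearisation changes each side of \eqref{overlap} by $\Oo(h)=\Oo(\sigma^3)$. All four integrals are $\Oo(h^{1/3})=\Oo(\sigma)$.

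Suppose now that $s=|\zeta|\ge h^{2/3}$, and fix the sign of $\zeta$. Since $\zeta'<0$, we may use $s$ as a parameter instead of $E$. Put
\[
x=sy,\qquad\hbar=hs^{-3/2}\le1,\qquad\Xi_j(y,s)=s^{-1}\xi_j(sy,E).
\]
Then $h^{-2/3}\xi_j=\hbar^{-2/3}\Xi_j$, and $\Xi_j$ is smooth up to $s=0$, where it is affine in $y$. Each of our integrals equals $s^{(1+\iota)/2}\mathcal J(s,\hbar)$. Here $\iota$ is the number of dots, and $\mathcal J$ is the same integral formed with $y$, $\hbar$, $\Xi_j$ and $f(sy,E)$. We regard $s\geq0$ and $\hbar\in(0,1]$ as independent. We claim that
\begin{equation}\label{J}
\mathcal J=\hbar^{1/2}\re\Bigl[e^{-2\varsigma/3\hbar}\bigl(A_0(s)+\hbar A_1(s,\hbar)\bigr)\Bigr],\qquad A_1,\ \partial_sA_1=\Oo(1),
\end{equation}
where $\varsigma=1$ if $\zeta>0$, and $\varsigma=i$ if $\zeta<0$.

Near $y=0$ the $\Xi_j$ do not vanish, and we insert the expansions of the Airy functions. The phase $\frac23(|\Xi_1|^{3/2}+|\Xi_2|^{3/2})$ has a non-degenerate critical point at $y=0$, with critical value $\frac23$ for all $s$. For $\zeta<0$ the phase $\frac23(|\Xi_1|^{3/2}-|\Xi_2|^{3/2})$ also occurs, and it has no critical point. Laplace's method or the stationary phase method, with parameter $s$, shows that a neighbourhood of $y=0$ contributes a term of the form \eqref{J}.

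If $\zeta>0$, we have $(\Xi_1)_+^{3/2}+(\Xi_2)_+^{3/2}\ge1+(1+|y|)^{3/2}/C$ outside this neighbourhood. The rest of the integral and its $s$-derivative are then exponentially smaller than $e^{-2/3\hbar}$. If $\zeta<0$, they are $\Oo(\hbar^\infty)$. This is clear away from the zeros of the $\Xi_j$. Near the zero of $\Xi_1$, we write the first Airy factor as an oscillatory integral. The total phase is $r^3/3+r\Xi_1\pm\frac23|\Xi_2|^{3/2}$. At a critical point in $(r,y)$ we would have $\Xi_1\Xi_1'^2=\Xi_2\Xi_2'^2$, which forces $y=0$. So there is no critical point there. The zero of $\Xi_2$ is treated in the same way. This proves \eqref{J}, and with it the bound $\Oo(\sigma e^{-S/h})$.

In the original variables, the leading terms of the two integrals in \eqref{overlap} are $f(0,E)(\pi h/v)^{1/2}$ times
\begin{align*}
&\tfrac12|E|^{-1/4}e^{-S/h},&&\tfrac12|E|^{1/4}e^{-S/h}&&(\zeta>0),\\
&E^{-1/4}\sin\bigl(\tfrac2{3\hbar}+\tfrac\pi4\bigr),&&E^{1/4}\cos\bigl(\tfrac2{3\hbar}+\tfrac\pi4\bigr)&&(\zeta<0).
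\end{align*}
The Airy terms in \eqref{overlap} have the same leading terms. After division by $s^{(1+\iota)/2}$ they are therefore of the form \eqref{J}, with the same $A_0(s)$. At $s=0$ they coincide with $\mathcal J$, by the linear case. The mean value theorem in $s$ shows that they differ from $\mathcal J$ by $\Oo(s\hbar^{3/2}|e^{-2\varsigma/3\hbar}|)$. Since $s\hbar\asymp\sigma^2$, this is \eqref{overlap}.
\end{proof}

\section{Quantisation condition}\label{s7}

\begin{pro}\label{quant}
There is no resonance in $\mathcal D_I\setminus\bigcup_k\mathcal B_k$. A point $E\in\mathcal B_k$ is a resonance if and only if
\begin{equation}\label{QC}
F(E)=\Lambda(E)T(E)^2,\qquad\text{where }F=F_0+T\tilde T .
\end{equation}
\end{pro}

\begin{proof}
An $L^2$ solution on $\R_\theta$ is bounded together with its derivative, since the coefficients are bounded. If $u$ is such a solution and $E\notin\bigcup_k\mathcal B_k$, then $W^*u_1=K_1K_2W^*u_1$ in setting (c). By Proposition \ref{born} (i), $W^*u_1=0$. Hence $u_2=0$, and then $u_1=0$.

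Let $E\in\mathcal B_k$. Green's formula on $\R_\theta$ gives $\langle(P-E)w,z\rangle=\langle w,(P-E)z\rangle$. By \eqref{wz}, this reads $T\Lambda=F_1+\tilde T$. Therefore
\[
(P-E)(w-Tz)=\begin{pmatrix}(F-\Lambda T^2)\Delta_1\\0\end{pmatrix}.
\]
The first component of $w-Tz$ equals $\phi(p)\ne0$ at $p$. So \eqref{QC} implies that $E$ is a resonance.

Conversely, subtract from a resonant state the multiple of $w-Tz$ whose first component has the same value at $p$. The difference $u$ satisfies $u_1(p)=0$, and its only source is a multiple of $\Delta_1$ in the first equation. By \eqref{nonzero} and Lemma \ref{LG} (iv), $u_1=-g_1Wu_2$ and $u_2=-g_2W^*u_1$. As above, now in setting (b), $u=0$. So the resonant state is a multiple of $w-Tz$, and \eqref{QC} holds.
\end{proof}

\section{Completion of the proofs of the theorems}\label{s8}

\begin{proof}[Proof of Theorems \ref{thmC}, \ref{thmB} and \ref{thmlog}]
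The function $\langle\phi_k,\phi\rangle$ is holomorphic and bounded on $\mathcal B_k$, and equals $1$ at $\mu_k$. We decrease $\delta_2$ so that it stays within $\frac12$ of $1$. By Lemma \ref{coef} and \eqref{D},
\[
F=h^{-1}(\mu_k-E)\langle\phi_k,\phi\rangle+\Oo(\tau_0),\qquad T=\Oo(\tau_0^{1/2}),\qquad\Lambda=\Oo(1)\qquad\text{on }\mathcal B_k .
\]
By Rouch\'e's theorem, $F-\Lambda T^2$ has exactly one zero $E_k$ in $\mathcal B_k$, and $F$ has exactly one zero $\lambda_k$. Both are $\mu_k+\Oo(h\tau_0)$. The number $\lambda_k$ is real, because $F$ is real on the real axis. With Proposition \ref{quant} and Lemma \ref{eig}, this proves \eqref{res} and the estimates of the real parts.

For $E=\mu_k+\Oo(h\tau_0)$, Cauchy's estimates give
\[
F'=-h^{-1}(1+\Oo(\tau_0)),\qquad\Lambda=\Lambda(\mu_k)+\Oo(\tau_0),\qquad T'=\Oo(\tau_0^{1/2}/h).
\]
Hence $E_k-\lambda_k=-h(\Lambda(\mu_k)+\Oo(\tau_0))T(E_k)^2$. It follows that
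\[
|T(E_k)-T(\lambda_k)|\le C\tau_0^{1/2}|T(E_k)|^2\le C\tau_0|T(E_k)| .
\]
Since $T(\lambda_k)$ is real and $\im\Lambda(\mu_k)=1+\Oo(\tau_0)$, we conclude that
\begin{equation}\label{golden}
\im E_k=-h\,T(\lambda_k)^2\,(1+\Oo(\tau_0)).
\end{equation}

On $\mathcal B_k\cap\R$ we have $S'=\Oo(\ell)$, because $\lambda-\min V_1\ge h/C$ there. So $T=\Oo(\sigma e^{-S(\mu_k)/h})$ on the disc $|E-\mu_k|\le\delta_2h/\ell$. By Cauchy's estimate,
\[
T(\lambda_k)=T(\mu_k)+\Oo(\ell\tau_0\,\sigma e^{-S(\mu_k)/h}).
\]
Replacing $\mu_k$ by $e_k$ in the formulas of Sect.~\ref{s6} gives a further error $\Oo(h\ell\sigma e^{-S/h})$. Lemmas \ref{coef}, \ref{TB} and \ref{TC} now yield
\begin{equation}\label{Tfinal}
T(\lambda_k)=\Bigl(\frac{\gamma_k}{\cA'(e_k)}\Bigr)^{1/2}\times
\begin{cases}\mathcal T(e_k,h)+\Oo(\tau\sigma e^{-S(e_k)/h})&\text{in Case C},\\[2pt]
\frac12\sigma e^{-S(e_k)/h}\bigl(t(e_k)+\Oo(\tau)\bigr)&\text{in Case B}.\end{cases}
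\end{equation}
In Case C we used that $\gamma_k=1+\Oo(h)$ when $\min V_1\notin I$. Theorems \ref{thmC} and \ref{thmB} follow from \eqref{golden} and \eqref{Tfinal}.

Under the assumptions of Theorem \ref{thmlog}, $\ell=1$ and $\tau_0=h$. By Proposition \ref{born} (iii), $T=T_1+T_3+\Oo(h^{3/2}e^{-S/h})$ at $\mu_k$. Lemmas \ref{TB} and \ref{T3} then give
\[
T(\lambda_k)=\frac12\Bigl(\frac{\pi h}{\cA'(e_k)\varkappa v}\Bigr)^{1/2}e^{-S(e_k)/h}\Bigl(r_++\frac{r_+^2r_-}{2\varkappa v}\,h\log\frac1h+\Oo(h)\Bigr).
\]
Inserting this into \eqref{golden} proves Theorem \ref{thmlog}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmemb}]
Fix a large $k$ and let $h$ vary. As $h=\cA(e)/((k+\frac12)\pi)\asymp1/k$ varies, $e=e_k(h)$ runs through a neighbourhood of $E_*$ in (i), and of $0$ in (ii). The objects of Sects.~\ref{s4} and \ref{s5} depend continuously on $h$, and so does the simple zero $\lambda_k$. Hence $T(\lambda_k)$ is a continuous real function of $h$.

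Let $d>0$ be small. In (i), \eqref{Tfinal} shows that for large $k$ this function has opposite signs at $e_k=E_*\pm d$. In (ii), it has opposite signs at $h^{-2/3}\zeta(e_k)=X_*\pm d$. Indeed, there $\tau\sigma=\Oo(h)$, while $\mathcal T$ takes values of opposite signs and of modulus at least a constant times $h^{2/3}$. Letting $d$ tend slowly to $0$ as $k\to\infty$, we find $h_k$ with $T(\lambda_k)=0$ and with the stated limits.

For $h=h_k$ we have $F(\lambda_k)=T(\lambda_k)=0$. Thus $E_k=\lambda_k$ is real, and $F_0(\lambda_k)=0$. By \eqref{wz}, $w$ is a non-zero solution of $Pw=\lambda_kw$ on $\R$ which decays exponentially at both ends.
\end{proof}

\begin{thebibliography}{KMSW}
\bibitem[As]{As} S. Ashida, Molecular predissociation resonances below an energy level crossing, Asymptot. Anal. 107 (2018); arXiv:1707.07963.
\bibitem[AFH1]{AFH1} M. Assal, S. Fujii\'e, K. Higuchi, Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories, Int. Math. Res. Not. 2024, no. 8, 6879--6905.
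\bibitem[AFH2]{AFH2} M. Assal, S. Fujii\'e, K. Higuchi, Transition of the semiclassical resonance widths across a tangential crossing energy-level, arXiv:2402.19219.
\bibitem[Ch]{Ch} M. S. Child, Semiclassical Mechanics with Molecular Applications, Clarendon Press, Oxford, 1991.
\bibitem[DMY]{DMY} J. Dong, P. D. Miller, G. Young, Rigorous methods for Bohr--Sommerfeld quantization rules, arXiv:2505.05342.
\bibitem[FMW1]{FMW1} S. Fujii\'e, A. Martinez, T. Watanabe, Molecular predissociation resonances near an energy-level crossing I: Elliptic interaction, J. Differential Equations 260 (2016); arXiv:1506.01785.
\bibitem[FMW2]{FMW2} S. Fujii\'e, A. Martinez, T. Watanabe, Molecular predissociation resonances near an energy-level crossing II: Vector field interaction, J. Differential Equations 262 (2017); arXiv:1607.00778.
\bibitem[FMW3]{FMW3} S. Fujii\'e, A. Martinez, T. Watanabe, Widths of resonances above an energy-level crossing, J. Funct. Anal. 280 (2021); arXiv:1904.12511.
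\bibitem[Fu]{Fu} W. H. Furry, Two notes on phase-integral methods, Phys. Rev. 71 (1947), 360--371.
\bibitem[GM]{GM} A. Grigis, A. Martinez, Resonance widths for the molecular predissociation, Anal. PDE 7 (2014), 1027--1055.
\bibitem[HS]{HS} B. Helffer, J. Sj\"ostrand, R\'esonances en limite semi-classique, M\'em. Soc. Math. France 24--25 (1986).
\bibitem[Kl]{Kl} M. Klein, On the mathematical theory of predissociation, Ann. Physics 178 (1987), 48--73.
\bibitem[KMSW]{KMSW} M. Klein, A. Martinez, R. Seiler, X. P. Wang, On the Born--Oppenheimer expansion for polyatomic molecules, Comm. Math. Phys. 143 (1992), 607--639.
\bibitem[Lo]{Lo} V. Louatron, Semiclassical resonances for matrix Schr\"odinger operators with vanishing interactions at crossings of classical trajectories, arXiv:2306.02350.
\bibitem[MS]{MS} A. Martinez, V. Sordoni, Widths of highly excited resonances in multidimensional molecular predissociation, arXiv:1806.07142.
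\bibitem[Mi]{Mi} W. H. Miller, Uniform semiclassical approximations for elastic scattering and eigenvalue problems, J. Chem. Phys. 48 (1968), 464--467.
\bibitem[Ol1]{Ol1} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, New York, 1974.
\bibitem[Ol2]{Ol2} F. W. J. Olver, Second-order linear differential equations with two turning points, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 137--174.
\bibitem[Se]{Se} E. Servat, R\'esonances en dimension un pour l'op\'erateur de Schr\"odinger, Asymptot. Anal. 39 (2004), 187--224.
\end{thebibliography}

\end{document}
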